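\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Gaussian fluctuations at arbitrary noise strength]{Large-time Gaussian fluctuations for the nonlinear stochastic heat equation at arbitrary noise strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical and the fractional stochastic heat equation in transient dimensions, with a noise coefficient $\sigma$ whose Lipschitz constant may be arbitrarily large. We only require that the slope of $\sigma$ at infinity be below the $L^2$ threshold of the linear equation. This is automatic when $\sigma$ is sublinear. We prove convergence to equilibrium, convergence of the fluctuations to the Edwards--Wilkinson equation, and a central limit theorem in total variation for spatial averages that is uniform in time. Its rate is optimal in the class of bounded coefficients. For sublinear $\sigma$ we also obtain a polynomial rate of relaxation, whose exponent is sharp for the Laplacian with short-range noise in dimensions three to six. Earlier large-time fluctuation results for nonlinear $\sigma$ in these dimensions were perturbative.
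\end{abstract}
\maketitle

\section{Introduction}
The subject of this article is the behaviour at large times and large scales of
\begin{equation}\label{she}
\frac{\partial u}{\partial t}(t,x)=-(-\Delta)^{\frac\alpha2}u(t,x)+\sigma(u(t,x))\dot W(t,x),\qquad t\ge0,\ x\in\R^d,
\end{equation}
with $u(0,\cdot)\equiv m\in\R$. Here $0<\alpha\le2$ and $d>\alpha$. The Gaussian noise $\dot W$ is white in time and colored in space, and $\sigma$ is Lipschitz with constant $L$.

At a fixed time, the average of $u$ over a ball of radius $R$ is asymptotically normal in total variation. This was proved for $\alpha=2$ in \cite{HNV,HNVZ}, and for the fractional equation by Assaad, Nualart, Tudor and Viitasaari \cite{ANTV}. The constants in these theorems deteriorate with $t$, so they do not reach the natural scale $t\sim R^\alpha$. On that scale one expects the fluctuations to solve the additive, or Edwards--Wilkinson, equation with a renormalized noise strength. For linear $\sigma$ and $\alpha=2$ this is known in the whole region where second moments stay bounded \cite{CNN}; see also \cite{GRZ,LZ}. For nonlinear $\sigma$ and $\alpha=2$ it was proved by Gu and Li \cite{GL} for short-range noise and by Gerolla, Hairer and Li \cite{GHL} for long-range noise, in both cases for a sufficiently small coupling constant. The results on invariant measures in \cite{TZ,CE} also assume weak noise.

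The smallness comes from the method. The Malliavin--Stein approach needs a bound on $\|D_{s,y}u(t,x)\|_p$, with $p\ge2$, in terms of the Green kernel and uniformly in time. The derivative solves a linear equation with potential $\sigma'(u)\dot W$. Such a bound is available only for small $L$, and for linear $\sigma$ it is false when $L$ is large.

We remove the restriction on $L$. The quantity that matters turns out to be
\[
\lambda_\sigma=\limsup_{|z|\to\infty}\frac{|\sigma(z)|}{|z|}.
\]
If $\lambda_\sigma$ is below the $L^2$ threshold of the linear equation, we prove convergence to equilibrium, a quantitative central limit theorem uniform in time, and the Edwards--Wilkinson limit. Above that threshold second moments can diverge. For bounded or sublinear $\sigma$ the results hold at every noise strength. To our knowledge they are new also for $\alpha=2$.

The proofs use only first moments of the Malliavin derivative, and have three ingredients. First, the derivative has a sign, so its conditional first absolute moment is given exactly by the Green kernel, whatever $L$ is. This is all that the Clark--Ocone formula requires. Second, we replace Stein's method by a martingale interpolation in which the remaining variance is continuously re-estimated. It gives total variation bounds from Clark--Ocone integrands alone. Third, we treat the positive and negative parts of the difference of two solutions as populations that annihilate each other. This replaces the $L^2$ contraction used at weak noise.

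Several of these ideas have antecedents. For lattice diffusions with independent noises, the analogue of Theorem \ref{t:eq} goes back to Shiga \cite{Sh} and Cox and Greven \cite{CG}, who use monotone couplings, and Deuschel \cite{De} derived algebraic decay of variances from monotonicity. Clark--Ocone estimates for spatial averages appear in \cite{CKNP1}. Positivity and association of solutions are used at fixed time in \cite{CKNP2,MP}, and our covariance bound is a form of Newman's inequality \cite{Ne}. Lemma \ref{l:kahane} is a version of the comparison inequalities of \cite{Ka,CFG}. The interpolation refines the Lindeberg method for martingales \cite{Bo}, and the annihilation picture is that of \cite{BL}.

Section \ref{s:main} states the results and Section \ref{s:prel} collects the tools. Section \ref{s:eq} deals with equilibrium and Section \ref{s:clt} with fluctuations. One lemma is proved in the appendix.

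\section{Main results}\label{s:main}
The noise is defined for all $t\in\R$ and has covariance $\E[\dot W(t,x)\dot W(s,y)]=\delta_0(t-s)\gamma(x-y)$. The following assumption is in force throughout.

\begin{assumption}\label{a:main}
The function $\gamma$ is continuous, nonnegative and nonnegative definite, with $\gamma(0)>0$. In addition, one of the following holds:
\begin{itemize}
\item[(i)] $\gamma\in L^1(\R^d)$, and then we put $\beta=d$;
\item[(ii)] $|x|^\beta\gamma(x)\to1$ as $|x|\to\infty$, for some $\beta\in(\alpha,d)$.
\end{itemize}
\end{assumption}

Let $G_t$ be the kernel with Fourier transform $e^{-t|\xi|^\alpha}$, and write $G_tf=G_t*f$. It is the transition density of a stable process $X$, which we take independent of $W$, with expectation $\bE$. Equation \eqref{she} has a unique mild solution
\begin{equation}\label{mild}
u(t,x)=m+\int_0^t\!\int_{\R^d}G_{t-s}(x-y)\sigma(u(s,y))W(ds,dy).
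\end{equation}
It is stationary in $x$ and has all moments bounded on finite time intervals \cite{Da,ANTV}. Define
\[
\lambda_2=\sup\Big\{\lambda\ge0:\ \bE\exp\Big(\lambda^2\int_0^\infty\gamma(X_{2s})\,ds\Big)<\infty\Big\}.
\]
This is the threshold for $L^2$-boundedness when $\sigma(z)=\lambda z$. It is positive, by Khasminskii's lemma and \eqref{I} below. We call $p>2$ \emph{admissible} if $(p-1)\lambda_\sigma^2<\lambda_2^2$. Admissible exponents exist exactly when $\lambda_\sigma<\lambda_2$, and all $p>2$ are admissible when $\lambda_\sigma=0$.

\begin{theorem}\label{t:eq}
Let $\lambda_\sigma<\lambda_2$ and let $p$ be admissible.
\begin{itemize}
\item[(a)] $\sup_{t\ge0}\|u(t,0)\|_p<\infty$.
\item[(b)] There is a predictable field $U=U_m$, stationary in space and time, such that
\begin{equation}\label{stat}
U(t,x)=m+\int_{-\infty}^t\int_{\R^d}G_{t-s}(x-y)\sigma(U(s,y))W(ds,dy)
\end{equation}
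and $\|u(t,x)-U(t,x)\|_p\to0$ as $t\to\infty$.
\item[(c)] Let $v$ be the solution started from a random field $v_0$ independent of $W$. Suppose that $\sup_x\|v_0(x)\|_2<\infty$ and $\sup_x\E|G_tv_0(x)-m|\to0$. Then $\sup_x\E|v(t,x)-U_m(t,x)|\to0$. In particular, every spatially homogeneous invariant law with finite variance is a mixture of the laws of $U_m(0,\cdot)$, $m\in\R$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:sharp}
The threshold is sharp, and not only for linear $\sigma$. If $\sigma(0)=0$ and $\liminf_{z\to+\infty}\sigma(z)/z>\lambda_2$, then $\E[u(t,0)^2]\to\infty$ for all large $m$; see Section \ref{s:equil}. For the linear lattice model with independent weights, even the fluctuation exponent changes beyond $\lambda_2$ \cite{Ju}.
\end{remark}

\begin{theorem}\label{t:rate}
Let $\lambda_\sigma=0$ and $\sigma(m)\ne0$. Put $\chi_0=\frac{\beta-\alpha}{2\alpha}$ and $\chi=\chi_0\wedge1$. For every $\varepsilon>0$ there are $c,C>0$ such that
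\[
c\,t^{-\chi_0}\le\E|u(t,x)-U(t,x)|\le C\,t^{-\chi+\varepsilon},\qquad t\ge1 .
\]
\end{theorem}

The two exponents agree when $\beta\le3\alpha$. For the Laplacian with integrable $\gamma$ and $3\le d\le6$, the rate is $t^{-(d-2)/4+o(1)}$.

We turn to fluctuations. Let $B_R$ be the centered ball of radius $R$, and set
\[
F_R(t)=\int_{B_R}[u(t,x)-m]\,dx,\qquad\sigma_R^2(t)=\operatorname{Var}F_R(t),
\]
\begin{equation}\label{omega}
\omega_R(t)=\Big(\int_0^t(s+R^\alpha)^{-\beta/\alpha}ds\Big)^{1/2}\asymp R^{-\beta/2}(t\wedge R^\alpha)^{1/2}.
\end{equation}
Constants, including those implicit in $\asymp$, never depend on $t$ or $R$. We denote by $Z$ a standard normal variable.

\begin{theorem}\label{t:tv}
Let $\lambda_\sigma<\lambda_2$ and $\sigma(m)\neq0$, and let $p$ be admissible. For all $t>0$ and $R\ge1$ we have $\sigma_R(t)\asymp R^d\omega_R(t)$ and
\[
d_{\rm TV}\Big(\frac{F_R(t)}{\sigma_R(t)},Z\Big)\le C\,\omega_R(t)^{\frac{p-2}{p-1}}.
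\]
If $\sigma$ is bounded, the right side can be replaced by $C\omega_R(t)$. If moreover $\sigma\in C^1$, $\inf\sigma>0$ and $\sigma'>0$, then
\[
d_{\rm TV}\Big(\frac{F_R(t)}{\sigma_R(t)},Z\Big)\asymp R^{-\beta/2}(t\wedge R^\alpha)^{1/2}.
\]
\end{theorem}

For bounded $\sigma$ and fixed $t$ this is the rate $R^{-\beta/2}$ found in \cite{ANTV}. Uniformly in time the rate is $R^{-(\beta-\alpha)/2}$, and it cannot be improved. Letting $t\to\infty$ gives the upper bounds for $U$ as well.

For $\phi\in L^1\cap L^\infty(\R^d)$, define
\[
\mathcal X_R(t,\phi)=R^{\frac{\beta-\alpha}2}\int_{\R^d}[u(R^\alpha t,Rx)-m]\phi(x)\,dx .
\]
Let $W_\beta$ be space-time white noise in Case (i). In Case (ii) let it be white in time with spatial covariance $|x|^{-\beta}$.

\begin{theorem}\label{t:ew}
Let $\lambda_\sigma<\lambda_2$ and $\sigma(m)\ne0$. As $R\to\infty$,
\[
\mathcal X_R(t,\phi)\Rightarrow\nu\int_0^t\!\int_{\R^d}G_{t-s}\phi(y)\,W_\beta(ds,dy)
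\]
as processes in $C([0,\infty))$, jointly for any finite family of $\phi$. The constant $\nu>0$ is given by
\begin{itemize}
\item $\nu^2=\int_{\R^d}\E[\sigma(U(0,0))\sigma(U(0,z))]\gamma(z)\,dz$ in Case (i);
\item $\nu=|\E\,\sigma(U(0,0))|$ in Case (ii).
\end{itemize}
\end{theorem}

\begin{example}
All four theorems apply, for every $\lambda>0$, to $\sigma(z)=\lambda(2+\tanh z)$, to $\lambda z(1-z)\one_{[0,1]}(z)$, and to $\lambda z(1+|z|)^{-\kappa}$ with $\kappa>0$, provided $\sigma(m)\ne0$. In the last two examples the linearization at $0$ has unbounded second moments once $\lambda>\lambda_2$.
\end{example}

\begin{remark}
We do not treat $\lambda_\sigma=\lambda_2$, and we do not claim that the exponent $\frac{p-2}{p-1}$ is optimal. We do not know the true rate in Theorem \ref{t:rate} when $\beta>3\alpha$. The saturation at $1/t$ also occurs for two-species annihilation \cite{BL}.
\end{remark}

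\section{Preliminaries}\label{s:prel}
\subsection{The noise and Malliavin calculus}
Since $\gamma$ is continuous, we can write $\gamma(x-y)=\sum_ke_k(x)e_k(y)$ with continuous $e_k$. Then $W(dt,x)=\sum_ke_k(x)\,dB^k_t$ with independent Brownian motions $B^k$. Let $\cF_t$ be their filtration, enlarged by the initial data if these are random. For predictable $H$ and $p\ge2$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg}
\Big\|\iint H\,dW\Big\|_p^2\le c_p\iiint\|H(s,y)\|_p\|H(s,y')\|_p\,\gamma(y-y')\,dy\,dy'ds .
\end{equation}
We use two standard facts about the Malliavin derivative $D$; see \cite{Nu}, \cite{CKNP1} and \cite[Section 5.1]{ANTV}. The first is the Clark--Ocone formula
\[
F=\E F+\iint\E[D_{s,y}F\,|\,\cF_s]\,W(ds,dy),\qquad F\in\mathbb D^{1,2}.
\]
The second is that $u(t,x)\in\mathbb D^{1,2}$ and $D_{s,y}u(t,x)=\sigma(u(s,y))S(s,y;t,x)$ for $0<s<t$, where
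\begin{equation}\label{fund}
S(s,y;t,x)=G_{t-s}(x-y)+\int_s^t\!\int G_{t-r}(x-z)\Sigma(r,z)S(s,y;r,z)W(dr,dz).
\end{equation}
Here $\Sigma$ is predictable, $|\Sigma|\le L$, and $\Sigma=\sigma'(u)$ if $\sigma\in C^1$.

\subsection{On the fractional Green kernel}
The density $G_t$ is positive and radially decreasing, and $G_t(x)=t^{-d/\alpha}G_1(t^{-1/\alpha}x)$. Hence $G_s\le(1+\tau/s)^{d/\alpha}G_{s+\tau}$. This gives $\|G_{s+\tau}-G_s\|_{L^1}\le C(1\wedge\frac\tau s)$, and so
\begin{equation}\label{incr}
\int_0^\infty\|G_{s+\tau}-G_s\|_{L^1}^2\,ds\le C\tau .
\end{equation}
By nonnegative definiteness and scaling,
\begin{equation}\label{I}
I(t):=G_{2t}\gamma(0)=\|G_{2t}\gamma\|_\infty\asymp(1+t)^{-\beta/\alpha}.
\end{equation}
We set
\[
\cK(x)=\int_0^\infty G_{2s}\gamma(x)\,ds,\qquad\Upsilon=\cK(0),\qquad
\delta(t)^2=G_{2t}\cK(0)=\int_t^\infty I(s)\,ds\asymp(1+t)^{-2\chi_0}.
\]
Then $0\le\cK\le\Upsilon<\infty$, and $\cK$ vanishes at infinity. For finite measures we write $\cK(\mu,\mu')=\iint\cK(x-x')\mu(dx)\mu'(dx')$ and $\cK(\mu)=\cK(\mu,\mu)$.

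Finally, let $\varphi_R(\tau,\cdot)=G_\tau\one_{B_R}$. For $R\ge1$,
\begin{equation}\label{phi}
\begin{gathered}
\varphi_R(\tau,\cdot)\le CR^dG_{\tau+R^\alpha},\qquad\varphi_R(\tau,\cdot)\ge c\one_{B_R}\ \text{ if }\tau\le R^\alpha,\\
cR^{d-\beta}\one_{B_R}\le\gamma*\one_{B_R}\le CR^{d-\beta}.
\end{gathered}
\end{equation}
The upper bounds follow from $\one_{B_R}\le CR^dG_{R^\alpha}$ and \eqref{I}. The lower bounds hold because each point of $B_R$ is the vertex of a cone in $B_R$ of fixed aperture and of height comparable to $R$.

\subsection{Linear equations with a random potential}
Let $\theta$ be predictable with $|\theta|\le\lambda$. Let $f$ be an $\cF_s$-measurable field with bounded second moments. By Picard iteration, the equation
\begin{equation}\label{lin}
v(t,x)=G_{t-s}f(x)+\int_s^t\!\int G_{t-r}(x-y)\theta(r,y)v(r,y)W(dr,dy)
\end{equation}
has a unique solution whose second moments are bounded on finite time intervals. We denote it by $S^\theta_{s,t}f(x)$. Clearly $\E[S^\theta_{s,t}f\,|\,\cF_s]=G_{t-s}f$. For the backward path $\xi_r=x+X_{t-r}$, let
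\[
\cE^{\theta,\xi}_{s,r}=\exp\Big(\sum_k\int_s^r\theta(q,\xi_q)e_k(\xi_q)\,dB^k_q-\frac{\gamma(0)}2\int_s^r\theta(q,\xi_q)^2dq\Big).
\]
Then the Feynman--Kac formula
\begin{equation}\label{fk}
S^\theta_{s,t}f(x)=\bE\big[f(\xi_s)\,\cE^{\theta,\xi}_{s,t}\big]
\end{equation}
holds. Indeed, expand the exponential martingale $\cE^{\theta,\xi}_{s,\cdot}$ by It\^o's formula, and apply the stochastic Fubini theorem and the Markov property of $X$. This shows that the right side solves \eqref{lin}.

In particular, $S^\theta_{s,t}$ preserves positivity. For two paths $\xi,\xi'$ and $\Gamma=\int_s^t\gamma(\xi_r-\xi_r')\,dr$, the product rule for exponential martingales gives
\begin{equation}\label{two}
e^{-\lambda^2\Gamma}\le\E\big[\cE^{\theta,\xi}_{s,t}\cE^{\theta,\xi'}_{s,t}\,\big|\,\cF_s\big]\le e^{\lambda^2\Gamma},\qquad
\E\big[1/\cE^{\theta,\xi}_{s,t}\,\big|\,\cF_s\big]\le e^{\lambda^2\gamma(0)(t-s)}.
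\end{equation}
The middle term of the first inequality equals $e^{\lambda^2\Gamma}$ when $\theta\equiv\lambda$.

If $u$ and $v$ solve \eqref{she} with the same noise and any initial data, then
\begin{equation}\label{diff}
(u-v)(t,\cdot)=S^\theta_{s,t}(u-v)(s,\cdot),\qquad\theta=\frac{\sigma(u)-\sigma(v)}{u-v}\one_{\{u\ne v\}},\qquad|\theta|\le L .
\end{equation}
Thus ordered solutions stay ordered, and $\sup_x\E|u-v|(t,x)$ is nonincreasing in $t$. The zeros of $\sigma$ are constant solutions. So if $\sigma(m)\neq0$, then \eqref{fk} shows that $u(t,x)$ lies almost surely in the component of $\{\sigma\ne0\}$ containing $m$.

The next lemma is the simplest form of annihilation.

\begin{lemma}\label{l:ann}
Let $|\theta|\le\lambda$, $T>0$ and $c_T=\frac12e^{-\lambda^2\gamma(0)T}$. Then
\[
\E\big[|S^\theta_{s,s+T}f(x)|\,\big|\,\cF_s\big]\le(1-c_T)\,G_T|f|(x)+c_T\,|G_Tf(x)| .
\]
\end{lemma}
\begin{proof}
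Let $a_\pm=S^\theta_{s,s+T}f^\pm(x)$ and $\bar a_\pm=G_Tf^\pm(x)$. We have $|a_+-a_-|=a_++a_--2(a_+\wedge a_-)$ and $2(\bar a_+\wedge\bar a_-)=G_T|f|(x)-|G_Tf(x)|$. It therefore suffices to show that $\E[a_+\wedge a_-\,|\,\cF_s]\ge c_T(\bar a_+\wedge\bar a_-)$ when $\bar a_\pm>0$. By \eqref{fk}, Jensen's inequality and \eqref{two}, $\E[\bar a_\pm/a_\pm\,|\,\cF_s]\le1/(2c_T)$. Now use
\[
a_+\wedge a_-\ge\frac{\bar a_+\wedge\bar a_-}{\bar a_+/a_++\bar a_-/a_-}
\]
and Jensen's inequality again.
\end{proof}

The proof of the following comparison is in the appendix.

\begin{lemma}\label{l:kahane}
Let $|\theta|\le\lambda$ and $p\ge2$. Let $f\ge0$ be $\cF_s$-measurable with bounded $p$th moments. Then $\|S^\theta_{s,t}f(x)\|_p\le\|S^\lambda_{s,t}f(x)\|_p$.
\end{lemma}

\subsection{A basic inequality}
Let $u_1,u_2$ be solutions driven by $W$, each started from a constant at some time before $t$. We read $\sigma(u_i)$ as zero before that time. Let $g:\R^2\to\R$ be Lipschitz with constant $L_g$ in each variable. Let $\mu$ be a finite signed measure on $\R^{2d}$, and let $\mu_1,\mu_2$ be the marginals of $|\mu|$. Consider
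\[
F=\int g\big(u_1(t,x_1),u_2(t,x_2)\big)\,\mu(dx_1,dx_2).
\]

\begin{proposition}\label{p:basic}
We have $F=\E F+\iint H\,dW$, where
\begin{equation}\label{H}
|H(s,y)|\le L_g\sum_{i=1}^2|\sigma(u_i(s,y))|\,G_{t-s}\mu_i(y)\,\one_{\{s<t\}}.
\end{equation}
Suppose that $\|\sigma(u_i(s,y))\|_p\le A$ for all $s\le t$, where $p\ge2$. If $F'$ is defined in the same way from $g'$ and $\mu'$, then
\begin{equation}\label{poin}
\|F-\E F\|_p\le C_pL_gA\sum_i\cK(\mu_i)^{1/2},\qquad|\operatorname{Cov}(F,F')|\le L_gL_{g'}A^2\sum_{i,j}\cK(\mu_i,\mu_j').
\end{equation}
\end{proposition}

The Lipschitz constant of $\sigma$ does not appear in these bounds.

\begin{proof}
For $f\in C_c(\R^d)$, the field $\int S(s,y;t,x)f(y)\,dy$ solves \eqref{lin} with $\theta=\Sigma$. It is therefore nonnegative when $f$ is. Hence $S(s,y;t,x)\ge0$ for almost every $y$, and \eqref{fund} gives
\[
\E\big[|D_{s,y}u_i(t,x)|\,\big|\,\cF_s\big]=|\sigma(u_i(s,y))|\,G_{t-s}(x-y).
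\]
For $g\in C^1$, the chain rule and the Clark--Ocone formula yield \eqref{H}. For general $g$, mollify and take a weak limit of the integrands. Finally, \eqref{poin} follows from \eqref{H}, \eqref{bdg} and the It\^o isometry.
\end{proof}

\section{Proofs of Theorem \ref{t:eq} and Theorem \ref{t:rate}}\label{s:eq}
\subsection{Moment bounds}
\begin{proof}[Proof of Theorem \ref{t:eq}(a)]
Choose $q>p$ and $\lambda>\lambda_\sigma$ with $(q-1)\lambda^2<\lambda_2^2$. Write $\sigma(z)=\vartheta(z)z+\sigma_0(z)$ with $|\vartheta|\le\lambda$ and $\sigma_0$ bounded, and put $\theta=\vartheta(u)$. For $T>0$,
\begin{equation}\label{split}
u(t+T,\cdot)=S^\theta_{t,t+T}u(t,\cdot)+r,\qquad\sup_x\|r(x)\|_p\le C_T,
\end{equation}
with $C_T$ independent of $t$. Indeed, the remainder solves the linear equation with zero initial data and the bounded extra integrand $\sigma_0(u)$, so \eqref{bdg} and Gronwall's lemma apply.

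Fix $t^*<\infty$. Set $N=1+\sup_{t\le t^*}\|u(t,0)\|_p<\infty$ and $\rho(t)=\E|u(t,0)|$. Below, $C$ depends on neither $T$ nor $t^*$, and $C_T$ does not depend on $t^*$.

\emph{Step 1: the first moment.} By \eqref{mild} and \eqref{bdg}, $\|G_Tu(t,\cdot)(x)-m\|_2\le CN\delta(T)$ for $t\le t^*$. Lemma \ref{l:ann} and \eqref{split} give
\[
\rho(t+T)\le(1-c_T)\rho(t)+c_T\big(|m|+CN\delta(T)\big)+C_T .
\]
We have $\rho\le C_T$ on $[0,T]$. Iterating, and enlarging $C_T$, we get
\begin{equation}\label{rho}
\sup_{t\le t^*}\rho(t)\le C_T+CN\delta(T).
\end{equation}

\emph{Step 2: the $p$th moment.} By \eqref{fk}, $S^\lambda_{t,t+T}f(0)=\int f\,d\mu_T$ for a random measure $\mu_T$. This measure is independent of $\cF_t$, and its law depends only on $T$. Nelson's hypercontractive inequality \cite[Chapter 5]{Ja} and \eqref{two} give
\[
\|\mu_T(\R^d)\|_q\le\big\|S^{\lambda\sqrt{q-1}}_{t,t+T}1(0)\big\|_2\le C .
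\]
Thus $\cK(\mu_T)^{1/2}\le\Upsilon^{1/2}\mu_T(\R^d)$ is bounded in $L^q$. By dominated convergence,
\[
\E\,\cK(\mu_T)=\bE\Big[\cK(X_{2T})\,e^{\lambda^2\int_0^T\gamma(X_{2s})ds}\Big]\to0 .
\]
It follows that $\varepsilon(T):=\|\cK(\mu_T)^{1/2}\|_p\to0$ as $T\to\infty$. Apply Lemma \ref{l:kahane} to $f=|u(t,\cdot)|$, and then \eqref{poin} conditionally on $\mu_T$. For $t\le t^*$ this gives
\[
\|u(t+T,0)\|_p\le\Big\|\int|u(t,y)|\,\mu_T(dy)\Big\|_p+C_T\le C\rho(t)+CN\varepsilon(T)+C_T .
\]
Together with \eqref{rho}, this yields $N\le C_T+C(\delta(T)+\varepsilon(T))N$. For a large fixed $T$ we obtain $N\le2C_T$, whatever $t^*$ is.
\end{proof}

\subsection{Convergence to equilibrium}\label{s:equil}
\begin{proof}[Proof of Theorem \ref{t:eq}(b) and (c)]
For two solutions $v,v'$, let $\rho(t)=\sup_x\E|v-v'|(t,x)$. By \eqref{diff} and Lemma \ref{l:ann} with $\lambda=L$,
\begin{equation}\label{contr}
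\rho(t+T)\le(1-c_T)\rho(t)+c_T\sup_x\E\big|G_T(v-v')(t,\cdot)(x)\big| .
\end{equation}
Let $u^s$ be the solution started from $m$ at time $s$. By part (a), $\|G_Tu^s(t,\cdot)(x)-m\|_2\le C\delta(T)$. Hence, for $s'<s<t$ and every $T>0$,
\[
\E|u^s(t,x)-u^{s'}(t,x)|\le C(1-c_T)^{\lfloor(t-s)/T\rfloor}+C\delta(T).
\]
So $u^s(t,x)$ converges in $L^1$ as $s\to-\infty$, at a speed depending only on $t-s$. The convergence also holds in $L^p$, because some $q>p$ is admissible. The limit $U$ is stationary, and it satisfies \eqref{stat} by dominated convergence. Taking $s=0$ proves (b).

For (c), let $v^K$ be the solution started from $v_0$ truncated at $\pm K$. By the $L^1$ contraction, $\E|v-v^K|\le C/K$ at all times. Since $v^K$ lies between the solutions started from $-K$ and $K$, its second moments are bounded. The mild equation then gives
\[
\limsup_{t\to\infty}\sup_x\E\big|G_T(v^K-U)(t,\cdot)(x)\big|\le C/K+C_K\delta(T).
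\]
By \eqref{contr}, the same bound holds for $\limsup_{t\to\infty}\sup_x\E|v^K-U|(t,x)$. Let $T\to\infty$ and then $K\to\infty$.

A stationary ergodic field with finite variance and mean $m$ satisfies the hypothesis of (c), since its centered spectral measure has no atom at $0$. The last assertion follows by ergodic decomposition.
\end{proof}

By passing to the limit, \eqref{poin} remains true when $u_1$ or $u_2$ is $U$.

Suppose now that $\sigma(m)\ne0$. Changing the signs of $\sigma$ and $W$ if necessary, we may assume that $\sigma(m)>0$. Then $\sigma(u(t,x))>0$ almost surely, so replacing $\sigma$ by $|\sigma|$ changes neither $u$ nor $U$. \emph{From now on we assume that $\sigma\ge0$ and $\sigma(m)>0$.} If $\sigma(U)$ vanished almost surely, \eqref{stat} would give $U\equiv m$, a contradiction. Since $t\mapsto u(t,0)$ is continuous in $L^2$, part (b) shows that
\begin{equation}\label{nondeg}
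\E\,\sigma(U(0,0))>0,\qquad\inf_{t\ge0}\E[\sigma(u(t,0))\wedge1]>0 .
\end{equation}
We also note a consequence of the nonnegative definiteness of $\gamma$. If $\psi$ is a stationary square integrable field and $f\in L^1$, then
\begin{equation}\label{schur}
\E\iint f(y)f(y')\psi(y)\psi(y')\gamma(y-y')\,dy\,dy'\ge(\E\psi(0))^2\iint f(y)f(y')\gamma(y-y')\,dy\,dy'.
\end{equation}

\begin{proof}[Proof of Remark \ref{r:sharp}]
Choose $\lambda>\lambda_2$ and $K>0$ with $\sigma(z)\ge\lambda(z-K)$ for $z\ge K$. Let $m>2K$. Then $u>0$ and $\sigma(u)\ge\lambda(u-K)^+$. For $z,z'\ge0$ we have $(z-K)^+(z'-K)^+\ge(z-K)(z'-K)-K^2$. So the function $k_t(x)=\E[(u(t,0)-K)(u(t,x)-K)]-K^2$ satisfies
\[
k_t\ge m(m-2K)+\lambda^2\int_0^tG_{2(t-s)}(\gamma k_s)\,ds .
\]
Iteration gives $k_t(0)\ge m(m-2K)\,\bE\exp\big(\lambda^2\int_0^t\gamma(X_{2s})ds\big)$, which tends to infinity.
\end{proof}

\subsection{Proof of Theorem \ref{t:rate}}
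All moments of $u$ and $U$ are bounded, since $\lambda_\sigma=0$.

\emph{Lower bound.} We have $\E[U(t,x)-u(t,x)\,|\,\cF_0]=G_tU(0,\cdot)(x)-m$. By \eqref{stat}, \eqref{nondeg} and \eqref{schur}, the $L^2$ norm of this variable is at least $c\delta(t)$. By \eqref{bdg}, its $L^4$ norm is at most $C\delta(t)$. By H\"older's inequality, its $L^1$ norm is at least $c\delta(t)$.

\emph{Upper bound.} Let $w_n=(U-u)(n,\cdot)$ and $\rho_n=\E|w_n(0)|$, and let $\theta$ be as in \eqref{diff}. Put
\[
A_n=w_n^+,\quad B_n=w_n^-,\quad\bar A_n=S^\theta_{n-1,n}A_{n-1},\quad\bar B_n=S^\theta_{n-1,n}B_{n-1},\quad\Lambda_n=\bar A_n\wedge\bar B_n .
\]
These fields are jointly stationary in space. Since $\bar A_n-\bar B_n=w_n$, we have $A_n=\bar A_n-\Lambda_n$ and $B_n=\bar B_n-\Lambda_n$. Thus $\Lambda_n$ is the mass annihilated at step $n$. As $\E w_n=0$,
\[
\E A_n=\E B_n=\tfrac12\rho_n,\qquad\E\Lambda_n=\tfrac12(\rho_{n-1}-\rho_n).
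\]

\emph{Step 1: the pair correlation.} Let $k_n(x)=\E[A_n(0)B_n(x)]$, and define
\[
Qk(x)=\bE\Big[k(x+X_2)\,e^{-L^2\int_0^1\gamma(x+X_{2r})dr}\Big].
\]
By \eqref{fk} and \eqref{two}, $\E[\bar A_n(0)\bar B_n(x)]\ge Qk_{n-1}(x)$. Hence
\[
k_n\ge Qk_{n-1}-\epsilon_n,\qquad\epsilon_n(x)=\E\big[\Lambda_n(0)\bar B_n(x)+\bar A_n(0)\Lambda_n(x)\big]\ge0 .
\]
The key point is that $k_n(0)=0$, because $A_nB_n=0$. We iterate $T\le n$ times and use $Q^j\le G_{2j}$ on nonnegative functions, with $G_0$ the identity. This gives
\begin{equation}\label{pair}
Q^Tk_{n-T}(0)\le\sum_{j=0}^{T-1}\E\big[\Lambda_{n-j}(0)H_{n-j,j}\big],\qquad H_{l,j}=G_{2j}(\bar A_l+\bar B_l)(0).
\end{equation}

\emph{Step 2: the two sides of \eqref{pair}.} By \eqref{poin}, $k_l\ge\frac14\rho_l^2-C\cK$. By Jensen's inequality, $Q^T1(0)\ge e^{-L^2\Upsilon}$. So the left side is at least $c\rho_{n-T}^2-C\delta(T)^2$.

By \eqref{lin}, $H_{l,j}$ is the sum of $G_{2j+1}|w_{l-1}|(0)$ and a stochastic integral over $[l-1,l]$. We apply \eqref{poin} to the first term and \eqref{bdg} to the second. For every $q<\infty$ this gives $\|H_{l,j}-\rho_{l-1}\|_q\le C_q\delta(j)$. Take $q=2/\varepsilon$ with $\varepsilon$ small. Since $\|\Lambda_l(0)\|_2\le C$, H\"older's inequality yields
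\[
\E[\Lambda_l(0)H_{l,j}]\le\rho_{l-1}\E\Lambda_l+C\delta(j)(\E\Lambda_l)^{1-\varepsilon}.
\]

\emph{Step 3: iteration.} Fix an integer $N\ge0$ and put $d_N=\rho_N-\rho_{N+2T}$. Sum \eqref{pair} over $N+T\le n<N+2T$ and divide by $T$. We use that $\rho_n$ is nonincreasing, that $\sum_{j<T}\delta(j)\le CT^{1-\chi+\varepsilon}$, and that
\[
\sum_{N<l\le N+2T}(\E\Lambda_l)^{1-\varepsilon}\le(2T)^\varepsilon d_N^{1-\varepsilon}.
\]
The result is
\[
c\rho_{N+2T}^2\le CT^{-2\chi}+\rho_Nd_N+CT^{-\chi+2\varepsilon}d_N^{1-\varepsilon}.
\]
Hence there is $\kappa>0$, independent of $N$ and $T$, such that
\[
\text{either}\quad\rho_{N+2T}\le(1-\kappa)\rho_N\qquad\text{or}\quad\rho_N\le CT^{-(\chi-2\varepsilon)/(1+\varepsilon)}.
\]
Take $T=\lfloor t/\log^2t\rfloor$ and $N=0,2T,4T,\dots$ with $N+2T\le t$. If the first alternative always holds, then $\E|u-U|(t,x)\le Ce^{-c\log^2t}$. Otherwise the second bound holds at some time before $t$, and by monotonicity at time $t$. Since $\varepsilon$ is arbitrary, the theorem follows.\qed

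\section{Proofs of Theorem \ref{t:tv} and Theorem \ref{t:ew}}\label{s:clt}
\subsection{The remaining variance}
Fix $t>0$ and $R\ge1$. Write
\[
T=t\wedge R^\alpha,\qquad\omega=\omega_R,\qquad J(\tau)=(\tau+R^\alpha)^{-\beta/\alpha},\qquad g_\tau=G_{\tau+R^\alpha}.
\]
Then $(\omega^2)'=J$ and $\omega\le C$. By \eqref{I} and \eqref{phi},
\begin{equation}\label{g}
R^{-d}\varphi_R(\tau,\cdot)\le Cg_\tau,\qquad\|\gamma*g_\tau\|_\infty\le CJ(\tau).
\end{equation}
The martingale
\[
M_s=R^{-d}\int_0^s\!\int\varphi_R(t-r,y)\sigma(u(r,y))W(dr,dy)
\]
satisfies $M_t=R^{-d}F_R(t)$ and $d\langle M\rangle_s=q_s[\sigma]\,ds$, where
\[
q_s[\psi]=R^{-2d}\iint\varphi_R(t-s,y)\varphi_R(t-s,y')\psi(u(s,y))\psi(u(s,y'))\gamma(y-y')\,dy\,dy'.
\]

We truncate $\sigma$ at a level that depends on the remaining time $\tau=t-s$. Put $\eta=\frac1{p-1}$ and $\ell(\tau)=1+\omega(\tau)^{-\eta}$. If $\sigma$ is bounded, put instead $\eta=0$ and $\ell=1+\|\sigma\|_\infty$. Let $q_s=q_s[\sigma]$ and $\tilde q_s=q_s[\sigma\wedge\ell(t-s)]$, so that $\tilde q_s\le q_s$. H\"older's inequality and Theorem \ref{t:eq}(a) give
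\begin{equation}\label{trunc}
\E\big[\sigma(u(s,y))\one_{\{\sigma(u(s,y))>\ell\}}\sigma(u(s,y'))\big]\le C\ell^{2-p}.
\end{equation}
Since $\eta(p-2)=1-\eta$, it follows that
\begin{equation}\label{qq}
\E[q_s-\tilde q_s]\le CJ(\tau)\,\omega(\tau)^{1-\eta}.
\end{equation}
In the bounded case the left side is zero. Now define
\[
N_s=\E\Big[\int_0^t\tilde q_r\,dr\,\Big|\,\cF_s\Big],\qquad V_s=N_s-\int_0^s\tilde q_r\,dr=\E\Big[\int_s^t\tilde q_r\,dr\,\Big|\,\cF_s\Big].
\]
Thus $V_s$ is the current prediction of the variance still to come. It is continuous in $s$, $V_0$ is deterministic, and $V_t=0$.

\begin{lemma}\label{l:N}
With $\tau=t-s$, we have $dN_s=\int H(s,y)W(ds,dy)$, where
\[
|H(s,y)|\le C\sigma(u(s,y))\,g_\tau(y)\,\omega(\tau)^{2-\eta}.
\]
Consequently,
\begin{equation}\label{brk}
\E\Big|\frac{d\langle M,N\rangle_s}{ds}\Big|\le CJ(\tau)\omega(\tau)^{2-\eta},\qquad\E\frac{d\langle N\rangle_s}{ds}\le CJ(\tau)\omega(\tau)^{4-2\eta}.
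\end{equation}
If $\sigma$ is bounded, these bounds hold without the expectations.
\end{lemma}
\begin{proof}
Apply Proposition \ref{p:basic} to $\tilde q_r$. The Lipschitz constant is at most $L\ell(t-r)$. By \eqref{g}, the marginals have densities at most $CJ(t-r)g_{t-r}$. Since $G_{r-s}g_{t-r}=g_{t-s}$, integration over $r\in(s,t)$ gives
\[
|H(s,y)|\le C\sigma(u(s,y))\,g_\tau(y)\int_0^\tau\ell(r)J(r)\,dr .
\]
The last integral is at most $C\omega(\tau)^{2-\eta}$. Then \eqref{brk} follows from \eqref{g}.
\end{proof}

\begin{lemma}\label{l:V}
There is $c_1>0$ such that $V_0\ge c_1\omega(t)^2$, and such that the stopping time
\[
\zeta=t\wedge\inf\{s:V_s<c_1\omega(t-s)^2\}
\]
satisfies $P(\zeta<t)\le C\omega(t)$.
\end{lemma}
\begin{proof}
Let $\sigma_1=\sigma\wedge1$, and define
\[
Y_r=R^{\beta-2d}\iint_{B_R^2}\sigma_1(u(r,y))\sigma_1(u(r,y'))\gamma(y-y')\,dy\,dy'.
\]
For $r\le t$ we have
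\[
\E Y_r\ge c_0>0,\qquad\operatorname{Var}Y_r\le C\omega(t)^2,\qquad\|Y_r-Y_t\|_2^2\le C(t-r).
\]
The first bound follows from \eqref{phi}, \eqref{nondeg} and \eqref{schur}. The second follows from \eqref{H}, since the marginals have densities at most $Cg_0$. The third follows from $\|u(r,0)-u(t,0)\|_2^2\le C(t-r)$, which is a consequence of \eqref{bdg}, \eqref{incr} and the boundedness of $\gamma$.

For $k\ge0$, let $\bar Y_k$ be the average of $Y_r$ over $[t-2^{-k}T,t]$. Let $E$ be the event $\{\inf_k\bar Y_k<c_0/2\}$. On $E$, either $Y_t<3c_0/4$, or for some $k$ both $\bar Y_k<c_0/2$ and $|\bar Y_k-Y_t|>c_0/4$. By Chebyshev's inequality and \eqref{omega},
\[
P(E)\le C\omega(t)^2+C\sum_{k\ge0}\min\big(\omega(t)^2,2^{-k}T\big)\le C\omega(t)^2\log(2R)\le C\omega(t).
\]
The last step uses $\omega(t)\le CR^{-(\beta-\alpha)/2}$.

By \eqref{phi}, $\tilde q_r\ge cR^{-\beta}Y_r$ for $r\ge t-T$. Given $s<t$, take the smallest $k$ with $2^{-k}T\le t-s$. Then \eqref{omega} gives
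\[
V_s\ge c\,\omega(t-s)^2\,\E[\bar Y_k\,|\,\cF_s]\ge c\,\omega(t-s)^2\,\frac{c_0}2\,P(E^c\,|\,\cF_s).
\]
The first inequality, with $s=0$, bounds $V_0$ from below. By Doob's inequality, $\sup_sP(E\,|\,\cF_s)<\frac12$ outside an event of probability at most $2P(E)$. This proves the bound on $\zeta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:tv}}
By \eqref{g} and Lemma \ref{l:V}, $c_1\omega(t)^2\le V_0\le\E M_t^2\le C\omega(t)^2$. This is the claim about $\sigma_R(t)$.

\emph{Upper bound.} Let $h$ be continuous with $|h|\le1$, and put $\Phi(x,v)=\E h(x+\sqrt vZ)$. Then $\Phi_v=\frac12\Phi_{xx}$, and
\[
|\Phi_{xx}|\le Cv^{-1},\qquad|\Phi_{xv}|\le Cv^{-3/2},\qquad|\Phi_{vv}|\le Cv^{-2}.
\]
Since $dV_s=dN_s-\tilde q_s\,ds$, It\^o's formula gives
\begin{equation}\label{ito}
\begin{split}
d\Phi(M_s,V_s)={}&\Phi_x\,dM_s+\Phi_v\,dN_s+\tfrac12\Phi_{xx}(q_s-\tilde q_s)\,ds\\
&+\Phi_{xv}\,d\langle M,N\rangle_s+\tfrac12\Phi_{vv}\,d\langle N\rangle_s .
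\end{split}
\end{equation}
Stop at $\zeta\wedge t'$, with $t'<t$. Up to that time $V_s\ge c_1\omega(t-s)^2$, so the derivatives of $\Phi$ are bounded. We use \eqref{qq}, \eqref{brk} and $J\,d\tau=2\omega\,d\omega$ to get
\[
\big|\E\Phi(M_{\zeta\wedge t'},V_{\zeta\wedge t'})-\Phi(0,V_0)\big|\le C\int_0^t\big(\omega^{-1-\eta}+\omega^{-2\eta}\big)(\tau)\,J(\tau)\,d\tau\le C\omega(t)^{1-\eta}.
\]
Let $t'\uparrow t$. On $\{\zeta=t\}$ we have $\Phi(M_{t'},V_{t'})\to h(M_t)$. By Lemma \ref{l:V},
\[
\big|\E h(M_t)-\E h(\sqrt{V_0}Z)\big|\le C\omega(t)^{1-\eta}.
\]
The supremum over $h$ of the left side is $2d_{\rm TV}(M_t,\sqrt{V_0}Z)$. Finally, \eqref{qq} gives $0\le\E M_t^2/V_0-1\le C\omega(t)^{1-\eta}$. So the centered normal laws with variances $V_0$ and $\E M_t^2$ are within $C\omega(t)^{1-\eta}$ in total variation. This proves both upper bounds, since $1-\eta$ equals $\frac{p-2}{p-1}$ in general and $1$ for bounded $\sigma$.

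\emph{Lower bound.} Let $\sigma$ be bounded and $C^1$, with $\inf\sigma>0$ and $\sigma'>0$. Then $\tilde q=q$. We first show that
\begin{equation}\label{skew}
\E\langle M,N\rangle_t\ge c\,\omega(t)^4 .
\end{equation}
We have $H(s,z)=\int_s^t\E[D_{s,z}q_r\,|\,\cF_s]\,dr$, and all terms in $D_{s,z}q_r$ are nonnegative. For $t-T\le s<r\le t$, the bounds \eqref{phi} give
\[
D_{s,z}q_r\ge cR^{-d-\beta}\int_{B_R}\sigma'(u(r,y))S(s,z;r,y)\,dy,\qquad\frac{d\langle M,N\rangle_s}{ds}\ge cR^{-\beta}\int_{B_R}H(s,z)\,dz .
\]
Since $\omega(t)^4\asymp R^{-2\beta}T^2$, it suffices to prove the following for such $s,r$ and for $y\in B_R$:
\begin{equation}\label{tilt}
\E\big[\sigma'(u(r,y))\,S^\Sigma_{s,r}\one_{B_R}(y)\big]\ge c .
\end{equation}
Let $\xi$ be the backward path from $(r,y)$. Let $\tilde P$ have density $\cE^{\Sigma,\xi}_{s,r}$ with respect to the joint law of $(W,\xi)$. By \eqref{fk}, the left side of \eqref{tilt} is $\tilde\E[\sigma'(u(r,y));\,\xi_s\in B_R]$.

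The law of $\xi$ is unchanged under $\tilde P$, so $\tilde P(\xi_s\in B_R)\ge c$ by \eqref{phi}. By Girsanov's theorem, under $\tilde P$ the noise gains the drift $\Sigma(q,\xi_q)\gamma(\cdot-\xi_q)$ at times $q\in[s,r]$. Hence $u(r,y)-m$ is the sum of a stochastic integral with $L^2$ norm at most $\|\sigma\|_\infty\Upsilon^{1/2}$ and a term bounded by
\[
L\|\sigma\|_\infty\int_0^\infty\|G_q\gamma\|_\infty\,dq=2L\|\sigma\|_\infty\Upsilon .
\]
So $u(r,y)$ is tight under $\tilde P$, uniformly in all parameters. Since $\sigma'$ is continuous and positive, \eqref{tilt} follows, and with it \eqref{skew}.

Now apply \eqref{ito} to $h(x)=\sin(ax)$ with $a=\varepsilon/\omega(t)$. Here $\Phi(x,v)=\sin(ax)e^{-a^2v/2}$, and no stopping is needed. We have
\[
\big|\Phi_{xv}+\tfrac12a^3\big|\le a^5(x^2+v),\qquad|\Phi_{vv}|\le a^4,\qquad\E[M_s^2+V_s]\le C\omega(t)^2 .
\]
By \eqref{skew} and the pathwise form of \eqref{brk},
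\[
|\E\sin(aM_t)|\ge ca^3\omega(t)^4-Ca^5\omega(t)^6-Ca^4\omega(t)^6\ge\varepsilon^3\omega(t)\,(c-C\varepsilon^2-C\varepsilon).
\]
The same expectation vanishes for every centered normal variable. A small fixed $\varepsilon$ gives the lower bound.\qed

\subsection{Proof of Theorem \ref{t:ew}}
Let $\gamma_R(z)=R^\beta\gamma(Rz)$. In Case (i) its integral does not depend on $R$. In Case (ii) it is bounded by $C|z|^{-\beta}$. In both cases,
\begin{equation}\label{gR}
\|\gamma_R*f\|_\infty\le C\big(\|f\|_{L^1}+\|f\|_{L^\infty}\big).
\end{equation}
Fix an admissible $p$. By \eqref{bdg}, scaling, \eqref{gR} and \eqref{incr},
\[
\|\mathcal X_R(t,\phi)-\mathcal X_R(t',\phi)\|_p^2\le C\big(\|\phi\|_{L^1}+\|\phi\|_{L^\infty}\big)^2|t-t'| .
\]
Since $p>2$, Kolmogorov's criterion gives tightness.

A finite linear combination $\sum_ic_i\mathcal X_R(t_i,\phi_i)$ is the terminal value of a continuous martingale. Put $\Theta_s=\sum_ic_i\one_{\{s<t_i\}}G_{t_i-s}\phi_i$. The quadratic variation of this martingale is $\int_0^\infty Q_R(s)\,ds$, where
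\[
Q_R(s)=\iint\Theta_s(y)\Theta_s(y')\,\sigma(u(R^\alpha s,Ry))\,\sigma(u(R^\alpha s,Ry'))\,\gamma_R(y-y')\,dy\,dy'.
\]
By \eqref{gR}, $\E|Q_R(s)|\le C$, and $Q_R(s)=0$ for $s>\max_it_i$. By the martingale central limit theorem, it suffices to show that $Q_R(s)$ converges in $L^1$ to the right constant for each $s>0$.

Truncate $\sigma$ at a fixed level $\ell$. We bound the truncation error by \eqref{trunc} and the truncated term by \eqref{poin}. By \eqref{gR}, the marginals are dominated by the image of $C|\Theta_s(y)|\,dy$ under $y\mapsto Ry$. Therefore
\[
\E|Q_R(s)-\E Q_R(s)|\le C\ell^{2-p}+C\ell\Big(\iint\cK(R(y-y'))\,|\Theta_s(y)\Theta_s(y')|\,dy\,dy'\Big)^{1/2}.
\]
Letting $R\to\infty$ and then $\ell\to\infty$ shows that the left side tends to zero.

It remains to find the limit of the mean. Let $\Psi(z)=\E[\sigma(U(0,0))\sigma(U(0,z))]$. By Theorem \ref{t:eq}(b), $\E[\sigma(u(t,0))\sigma(u(t,z))]\to\Psi(z)$ uniformly in $z$. Hence
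\[
\E Q_R(s)=\iint\Theta_s(y)\Theta_s(y')\Psi(R(y-y'))\gamma_R(y-y')\,dy\,dy'+o(1).
\]
In Case (i) this tends to $\|\Theta_s\|_{L^2}^2\int\Psi\gamma=\nu^2\|\Theta_s\|_{L^2}^2$. In Case (ii), \eqref{poin} gives $|\Psi(z)-\nu^2|\le C\cK(z)$, which vanishes at infinity. By dominated convergence the limit is then $\nu^2\iint\Theta_s(y)\Theta_s(y')|y-y'|^{-\beta}dy\,dy'$. These are the variances in the statement.

Finally, $\nu>0$ by \eqref{nondeg}. In Case (i) we also use that $\Psi\gamma$ is nonnegative, continuous, and positive at the origin.\qed

\section{Appendix: proof of Lemma \ref{l:kahane}}
Conditioning on $\cF_s$, we may assume that $f$ is deterministic. Fix paths $\xi^1,\dots,\xi^n$. Put $\gamma_{ij}(r)=\gamma(\xi^i_r-\xi^j_r)$ and $Y^i_r=f(\xi^i_s)\cE^{\theta,\xi^i}_{s,r}$. For $y\in[0,\infty)^n$, define
\[
\Phi(r,y)=\E\Big[\Big(\frac1n\sum_iy_i\,\cE^{\lambda,\xi^i}_{r,t}\Big)^p\Big].
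\]
This function is $C^2$ in $y$, and $\partial_i\partial_j\Phi\ge0$ for all $i,j$. The variables $\cE^{\lambda,\xi^i}_{r,t}$ are jointly lognormal with mean one, and their logarithms have covariances $\lambda^2\int_r^t\gamma_{ij}$. So $\Phi$ is absolutely continuous in $r$, and
\[
\partial_r\Phi+\frac{\lambda^2}2\sum_{i,j}\gamma_{ij}(r)\,y_iy_j\,\partial_i\partial_j\Phi=0 .
\]
By It\^o's formula, the drift of $\Phi(r,Y_r)$ is
\[
\frac12\sum_{i,j}\big(\theta(r,\xi^i_r)\theta(r,\xi^j_r)-\lambda^2\big)\gamma_{ij}(r)\,Y^i_rY^j_r\,\partial_i\partial_j\Phi\le0 .
\]
Thus $\Phi(r,Y_r)$ is a nonnegative supermartingale, and
\[
\E\Big[\Big(\frac1n\sum_if(\xi^i_s)\cE^{\theta,\xi^i}_{s,t}\Big)^p\Big]\le\E\Big[\Big(\frac1n\sum_if(\xi^i_s)\cE^{\lambda,\xi^i}_{s,t}\Big)^p\Big].
\]
Now average over independent backward paths from $(t,x)$ and let $n\to\infty$. The law of large numbers in $L^p$ and \eqref{fk} give the lemma.\qed

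\end{document}
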